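# Static Vortices in the Two-Dimensional Random-Field XY Model Exceed the Imry–Ma Density at Every Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random-field XY model on the square lattice at temperature $T>0$, and the density $f_V$ of vortices in its thermally averaged magnetization. Simulations by Gingras and Huse indicated that $f_V\sim H^3$ at weak field $H$, well below the Imry–Ma estimate. We prove that the asymptotic behavior is the opposite. Uniformly in large samples, $f_V\ge H^{\gamma+o(1)}$ with $\gamma=4(1-\eta)/(2-\eta)<2$ and $\eta=\min(T/2\pi,1)$. The mean spacing of static vortices is therefore smaller than the pinning length by a power of $H$. The proof rests on an exact sum rule for the zeros of the local magnetization.

## I. Introduction

Weak pinning destroys the long-range order of vortex lattices, charge-density waves and planar magnets. A central question is whether it also introduces topological defects, and at what density. The standard test case is the random-field XY model,

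$$\mathcal H=-\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)-\sum_x \mathrm{Re}\,(\bar h_xS_x),\qquad S_x=e^{i\theta_x}. \tag{1.1}$$

We work on an $N\times N$ torus at temperature $T=1/\beta$. The $h_x$ are independent isotropic complex Gaussians with $[|h_x|^2]=H^2$. Square brackets and $P$ refer to the disorder, and angular brackets to thermal averages.

Gingras and Huse [1] located defects using the local magnetization $m_x=\langle S_x\rangle$. A plaquette carries a *static vortex* if the increments of $\arg m$ along its sides, taken in $(-\pi,\pi)$, have nonzero sum. Let $f_V$ be the probability of this event.

The Imry–Ma argument [2] gives a pinning length $\xi_P\sim H^{-2/(2-\eta)}$, where $\eta$ is the correlation exponent of the pure model. Since a vortex costs an energy of order $\log\xi_P$, one expects $f_V\ll\xi_P^{-2}$. The simulations of Ref. [1], at $T=0.7$, gave roughly $f_V\sim H^3$. They were taken as confirmation that the spacing of static vortices diverges faster than $\xi_P$.

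Later work concerns defects of the configurations themselves. Renormalization-group arguments give a spacing $\xi_P\exp(c\sqrt{\log\xi_P})$ for unpaired defects [3], and ground-state computations show that such defects do occur [4]. Rigorous work has established the loss of magnetization, with quantitative rates [5]. We know of no earlier rigorous power-law bound on $f_V$ at positive temperature.

Let $B_r=\{x:|x|\le r\}$, where $|x|$ is the maximum norm. Let $a(r)$ be the magnetization at the center of $B_r$ in the pure model, with all spins outside $B_r$ set to $1$.

**Theorem.** *Let $T>0$, and let $\eta\in[0,1]$ be such that $a(r)\le Cr^{-\eta/2}$ for all $r\ge1$. For every $\delta>0$ there is $H_0>0$ such that*

$$f_V\ \ge\ H^{\gamma+\delta},\qquad \gamma=\frac{4(1-\eta)}{2-\eta}, \tag{1.2}$$

*whenever $H\le H_0$ and $N\ge H^{-3}$.*

The hypothesis always holds with $\eta=\min(T/2\pi,1)$, by the McBryan–Spencer bound [6] recalled in Section II B. Hence, unconditionally, $f_V/H^2\to\infty$ at every $T>0$. Since $\xi_P^{-2}\lesssim H^2$, static vortices are asymptotically closer together than the pinning length. At $T=0.7$ we obtain $\gamma<1.89$, so the fitted exponent $3$ cannot be the asymptotic one.

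Section II contains the proof. Section III explains how the result fits with the energy argument and with the simulations. Section IV comments on vortex lattices, and Section V concludes.

## II. Derivation and results

The idea is that rotating the fields in a large region rotates $m_0$ as well, although it leaves the distribution of the fields unchanged. Gaussian integration by parts shows that this can happen only if $m_0$ has zeros as a function of the fields. Those zeros produce vortices.

Fix a small $\delta>0$ and let $H\to0$. Constants $c,C$ do not depend on $H$ or $N$. A probability is *negligible* if it is $O(H^k)$ for every $k$. Norms $\|\cdot\|_p$ refer to the disorder.

We use two correlation inequalities for the pure model in a finite set $U$. Write $\langle\cdot\rangle_{U,+}$ for boundary spins equal to $1$.

* The magnetization $\langle\cos\theta_x\rangle_{U,+}$ decreases as $U$ grows [7]. In particular $a(r)$ is nonincreasing.
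* For arbitrary boundary spins, $|\langle S_x\rangle_U|\le\langle\cos\theta_x\rangle_{U,+}$ [8].

### A. Small magnetization produces vortices

Fix a plaquette with corners $x_1=0,x_2,x_3,x_4$ in cyclic order, and let $h_P\in\mathbb R^8$ denote its four fields. For $u\in[0,1]$ put

$$O=(1-u)S_{x_1}+uS_{x_2},\qquad \mu=\langle O\rangle .$$

Let $\partial_y\mu$ be the real $2\times2$ matrix of derivatives of $\mu$ with respect to $h_y$.

With the other fields fixed, the map $F:h_P\mapsto(m_{x_1},\dots,m_{x_4})$ is the gradient of the convex function $T\log Z$. Its derivative is $\beta$ times the covariance matrix of the four spins. At $h_P=0$ the conditional density of these spins, given all others, is bounded below. Turning on $h_P$ changes it by at most a factor $e^{C|h_P|}$. Hence

$$ce^{-C|h_P|}\le DF\le C. \tag{2.1}$$

Thus $F$ is injective. Within a ball of radius $\rho$ contained in $\{|h_P|\le b\}$, the set $\{|\mu|\le\epsilon\}$ has volume at most $Ce^{Cb}\epsilon^2\rho^6$. Summing over shells of width $H$ against the Gaussian density gives, for $\Lambda\ge0$,

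$$P\big(|\mu|\le\epsilon,\ |h_P|\ge\Lambda H\big)\le C(\epsilon/H)^2e^{-\Lambda^2/2}. \tag{2.2}$$

In particular $\|\log|m_0|\,\|_2\le C\log(1/H)$. From now on $\Lambda=H^{-\delta}$.

**Lemma 1.** *Let $u\in[\frac14,\frac34]$ and $b\ge H^3$. For all sufficiently small $\epsilon$,*

$$P\big(|\mu|\le\epsilon,\ |h_P|\le\Lambda H\big)\le C(\Lambda\epsilon/H)^2f_V, \tag{2.3}$$

$$P\big(|\mu|\le\epsilon,\ |h_P|\le\Lambda H,\ \|\partial_y\mu\|>b\big)\le CH^{-8}\epsilon^2\,P\big(\|\partial_y\mu\|>b/2\big). \tag{2.4}$$

*Proof.* Condition on the fields outside the plaquette, and let $\rho\le H/\Lambda$. Let $\mathcal E$ be a subset of $\{|\mu|\le\epsilon,\ |h_P|\le\Lambda H\}$. Suppose that a set $\mathcal F$ occupies volume at least $c\rho^8$ in the $\rho$-ball around every point of $\mathcal E$. The Gaussian density varies by a bounded factor on these balls. Counting pairs in $\mathcal E\times\mathcal F$ at distance at most $\rho$ in two ways gives

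$$c\rho^8P(\mathcal E)\le C\epsilon^2\rho^6P(\mathcal F).$$

For (2.4), take $\rho=H^4$ and $\mathcal F=\{\|\partial_y\mu\|>b/2\}$. This works because $\partial_y\mu$ is $C$-Lipschitz in $h_P$.

For (2.3), take $\rho=H/\Lambda$ and let $\mathcal F$ be the vortex event. By (2.1), the image under $F$ of the $\rho$-ball around a point of $\mathcal E$ contains a ball of radius $c\rho$ around the image of that point. It suffices to find vortices in a fixed fraction of this ball.

A vortex means that the polygon with vertices $m_{x_i}$ winds around $0$. Write this polygon as $\mu+\Pi$, where $\Pi$ has vertices $-ud,\ (1-u)d,\ d_3,\ d_4$. The first side of $\Pi$ passes through $0$. Choose $d,d_3,d_4$ independently and uniformly in discs of radius $\rho_1=c'\rho$ around their central values, with $c'$ small.

Each of the other three sides has independent endpoints, uniform in discs of radius between $\rho_1/4$ and $\rho_1$. It therefore comes within $t\rho_1$ of $0$ with probability at most $Ct$. Fix $t$ so that, with probability at least $1/2$, none of the three does.

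In that case $\Pi$ meets the disc $|z|<t\rho_1$ in a diameter. Its winding numbers on the two half-discs differ by one, so at least one is nonzero. Thus at least half of the values $|\mu|<t\rho_1$ give a vortex. ∎

### B. A sum rule for the zeros

For a real function $\chi$ on the lattice, rotate the fields by $h_y\to e^{it\chi_y}h_y$. Let a dot denote $d/dt$ at $t=0$. The regularized mean rotation rate of $\mu$ is

$$w_\epsilon=\left[\frac{\mathrm{Im}(\bar\mu\dot\mu)}{|\mu|^2+\epsilon^2}\right].$$

Consider the one-form $\mathrm{Im}(\bar\mu\,d\mu)/(|\mu|^2+\epsilon^2)$. Its exterior derivative is $2K_\epsilon(\mu)$ times the area form, where $K_\epsilon(\mu)=\epsilon^2/(|\mu|^2+\epsilon^2)^2$. The rotation of $h_y$ is generated by $h_y^1\partial/\partial h_y^2-h_y^2\partial/\partial h_y^1$, and each field component has variance $H^2/2$. Gaussian integration by parts therefore gives the exact identity

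$$w_\epsilon=H^2\sum_y\chi_y\,\big[K_\epsilon(\mu)\det\partial_y\mu\big]. \tag{2.5}$$

As $\epsilon\to0$, the right side is a signed count of zeros of $\mu$, of Kac–Rice type.

To bound the left side we combine the complex rotation of McBryan and Spencer [6] with a relation used by Jessen and Tornehave [9]: the mean rotation of an analytic function is the slope of its mean log-modulus. Set

$$\Gamma(\psi)=\beta\sum_{\langle xy\rangle}\big(\cosh(\psi_x-\psi_y)-1\big).$$

**Lemma 2.** *Let $\chi=1$ on $B_{L+1}$. Let $\sigma$ be the thermal expectation of $O$ conditional on the spins outside $B_L$, and put $s_1^2=[\langle|\sigma|\rangle^2]$. For every $\tau>0$,*

$$\liminf_{\epsilon\to0}w_\epsilon\ \ge\ 1-\frac{[\log(s_1/|\mu|)]+\Gamma(\tau\chi)}{\tau}. \tag{2.6}$$

*Proof.* Write $h_y=|h_y|e^{i\alpha_y}$, and replace the field energy by $-\sum_y|h_y|\cos(\theta_y-\alpha_y-\zeta\chi_y)$. The partition function $Z(\zeta)$ and the unnormalized expectation $Z_O(\zeta)$ of $O$ are entire in $\zeta$. Hence

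$$J(\zeta)=\tfrac12\big[\log\big(|Z_O(\zeta)|^2+\epsilon^2|Z(\zeta)|^2\big)\big]$$

is subharmonic. It does not depend on $\mathrm{Re}\,\zeta$, because the $\alpha_y$ are uniform. So $\tau\mapsto J(i\tau)$ is convex.

On the real axis $Z>0$ and $Z_O=Z\mu$. The Cauchy–Riemann equations show that the slope at $\tau=0$ is $-w_\epsilon$. Therefore

$$J(i\tau)\ge J(0)-\tau w_\epsilon .$$

To justify differentiating under the average, one may first fix the moduli $|h_y|$, leaving a compact set of phases, and average the resulting inequality afterwards.

Next shift $\theta\to\theta+i\tau\chi$. This removes $\zeta$ from the field energy and multiplies $O$ by $e^{-\tau}$. It multiplies the exchange weight by a factor of modulus at most $e^{\Gamma(\tau\chi)}$. That factor depends only on spins outside $B_L$, so $O$ may be replaced by $\sigma$. Thus

$$|Z_O(i\tau)|\le Z\,e^{\Gamma(\tau\chi)-\tau}\langle|\sigma|\rangle,\qquad |Z(i\tau)|\le Z\,e^{\Gamma(\tau\chi)}.$$

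By concavity of the logarithm,

$$J(i\tau)\le[\log Z]+\Gamma(\tau\chi)+\tfrac12\log(e^{-2\tau}s_1^2+\epsilon^2).$$

Also $J(0)\ge[\log Z]+[\log|\mu|]$. Combining the three inequalities gives (2.6). ∎

In the pure model, the same shift gives $a(r)\le e^{-\psi_0+\Gamma(\psi)}$ for every $\psi$ vanishing outside $B_r$. Take $\psi_x=(T/2\pi)\log_+\!\big(r/\max(1,|x|_2)\big)$, with $|x|_2$ the Euclidean norm. Then $\Gamma(\psi)=(T/4\pi)\log r+O(1)$, so $a(r)\le Cr^{-T/4\pi}$, as stated in Section I.

### C. Expansion below the pinning length

We define the pinning length from the pure model itself. Put

$$A(L)=\max_{1\le r\le L}r\,a(r)^2,$$

and let $L$ be the largest integer with $H^2LA(L)\le H^{2\delta}$. Write $A=A(L)$ and $s=(A/L)^{1/2}$. Since $c\le A(L)\le L$ and $A(L+1)\le2A(L)$,

$$cH^{-1+\delta}\le L\le CH^{-2},\qquad H^{1-\delta}A\le s\le2H^{1-\delta}A. \tag{2.7}$$

For a set $D$ of sites let

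$$W_D=\prod_{y\in D}\exp\big(\beta\,\mathrm{Re}(\bar h_yS_y)-\beta^2H^2/4\big),$$

so that $[W_D]=1$. A superscript $(n)$ denotes the component of degree $n$ in the Hermite expansion in the fields of $D$.

**Lemma 3.** *Let $D$ be a box of radius $\rho\le L$, and let $x$ be within $\rho/2$ of its center. Put $y_Q=\langle QW_D\rangle$, with the average taken in the pure model in $D$ with any fixed boundary spins. Then*

$$\|y_1^{(n)}\|_2^2\le\kappa^n,\qquad \|y_{S_x}^{(n)}\|_2^2\le C(A/\rho)\,\kappa^n,\qquad \kappa=CH^{2\delta}\log^2L. \tag{2.8}$$

*The same bounds hold for every field strength below $H$.*

*Proof.* Since $[W_D(\theta)W_D(\theta')]=\exp\big(\tfrac12\beta^2H^2\sum_z\cos(\theta_z-\theta'_z)\big)$,

$$\|y_Q^{(n)}\|_2^2=\frac{(\beta^2H^2/4)^n}{n!}\sum_{z_1,\dots,z_n\in D}\ \sum_{q_j=\pm1}\Big|\Big\langle Q\prod_je^{iq_j\theta_{z_j}}\Big\rangle\Big|^2. \tag{2.9}$$

For $Q=S_x$, add $z_0=x$ to the list of points. Let $d_j$ be the distance from $z_j$ to the nearest other listed point or to $D^c$, whichever is smaller.

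Surround each point having $d_j\ge6$ by a box of radius $\lfloor d_j/3\rfloor$. These boxes are nonadjacent and contain no other listed point. Condition on the spins outside them, and use the second correlation inequality together with $a(r)^2\le A/r$. The squared correlation in (2.9) is then at most $\prod_jCA/(1+d_j)$.

We sum this by the nearest-neighbor method familiar from Coulomb gases; see, for example, Ref. [10]. Put $M(z,z')=1/(1+|z-z'|)$ and $g(z)=1/(1+\mathrm{dist}(z,D^c))$, so that

$$\frac1{1+d_j}\le g(z_j)+\sum_{i\ne j}M(z_j,z_i).$$

Expanding the product gives at most $(n+1)^{n+1}$ graphs. In each, every point has one arrow, leading to another point or to the boundary. With $\ell=\log(\rho+2)$, elementary sums give

$$\sum_{z'}M(z,z')\le C\rho,\quad (M^2)(z,z)\le C\ell,\quad \sum_zg(z)\le C\rho\ell,\quad Mg\le C\ell^2,\quad g(x)\le C/\rho.$$

Consequently $(M^k)(z,z)\le(C\rho)^{k-2}C\ell$ for $k\ge2$.

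Repeatedly sum over points other than $z_0$ with no incoming arrow. Each costs at most $C\rho\ell$. A remaining cycle of length $k$ not connected to $z_0$ costs at most $(C\rho)^k\ell$.

What is left is a path from $z_0$ that ends at the boundary or in a cycle. If it contains $k\ge1$ points other than $z_0$, it costs at most $C(C\rho)^{k-1}\ell^2$. If $k=0$, it costs at most $C/\rho$.

Each graph therefore contributes at most $(C\rho\ell^2)^n$, with an extra factor $C/\rho$ when $z_0$ is present. Finally use $(n+1)^{n+1}/n!\le C^n$ and $H^2A\rho\le H^{2\delta}$. ∎

Now let $D$ be one such box, or two nonadjacent ones of equal radius. Let $\langle\cdot\rangle_D$ be the thermal average on the whole torus with the fields in $D$ switched off. It is independent of those fields, and

$$\langle Q\rangle=Y_Q/Y_1,\qquad Y_Q=\langle QW_D\rangle_D. \tag{2.10}$$

Given the spins outside $D$, the boxes decouple and Lemma 3 applies. Gaussian hypercontractivity [11] states that $\|y^{(n)}\|_p\le C(p-1)^{n/2}\|y^{(n)}\|_2$ for $p\ge2$. Averaging over the outside spins by Minkowski's inequality, we get for each fixed $p$

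$$\|Y_1-1\|_p\le C_pH^{\delta/2},\qquad \|Y_{S_x}\|_p\le C_p(A/\rho)^{1/2},\qquad \|Y_{S_xS_y^{\pm1}}\|_p\le C_pA/\rho. \tag{2.11}$$

In the last bound $x$ and $y$ lie in different boxes. In particular $\frac12\le Y_1\le2$ outside a negligible event.

Take $D=B_L$. Then $\langle|\sigma|\rangle=\langle|y_O|\rangle_D/Y_1$, and hence

$$s_1\le Cs,\qquad [|m_0|^2]\le Cs^2. \tag{2.12}$$

The second bound also holds at every smaller field strength, with the same $s$.

Next, the entries of $\partial_y\mu$ are $\beta$ times connected correlations of $O$ with $S_y$. Use boxes of radius $\min(L,\lfloor|y|/3\rfloor)$ around $0$ and $y$. Then (2.11) shows, uniformly in $y$, that

$$P\big(\|\partial_y\mu\|>b_y/2\big)\ \text{ is negligible, where }\ b_y=\frac{H^{-\delta}A}{\min(1+|y|,L)}. \tag{2.13}$$

For bounded $|y|$ this is trivial. Note also that $b_y\ge s^2\ge H^3$.

### D. The local magnetization is not much smaller than $s$

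**Lemma 4.** *For small $H$, $\ [\log(s/|m_0|)]\le2\delta\log(1/H)$.*

The difficulty is that the disorder outside $B_L$ imposes uncontrolled boundary conditions. We show that, with high probability, they do not frustrate the center of the box.

*Step 1: clusters.* Put $X_x=|\cos\theta_x|$ and $X'_x=|\sin\theta_x|$. Given the spins, open each bond $xy$ independently in a configuration $\omega$, with probability $(1-e^{-2\beta\cos\theta_x\cos\theta_y})_+$. Define $\omega'$ in the same way with sines. In the pure model, given $(X,\omega,\omega')$, the signs of $\cos\theta$ are independent and symmetric on the $\omega$-clusters not attached to fixed spins [12].

Take a finite set $U$. Condition on $X$ outside $U$ and on all bonds not touching $U$, with the signs summed over. The bonds identify some boundary sites with each other. Then $X|_U$ has weight $Z_I(X)Z'_I(X')$, a product of two ferromagnetic Ising partition functions with couplings $\beta X_xX_y$ and $\beta X'_xX'_y$.

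By the Griffiths inequalities, the logarithm of each factor is supermodular in $X$. It has increasing differences between $X$ and the $\omega$-identifications, and decreasing differences between $X$ and the $\omega'$-identifications. Given $X$, the random-cluster configuration $\omega$ increases with $X$ and with the $\omega$-identifications.

Holley's criterion [13] now gives the following comparison, due in essence to Chayes [12].

> The conditional expectation of an increasing function of $(X,\omega)$ in $U$ is at least its value with all boundary spins equal to $i$, and at most its value with all boundary spins equal to $1$.

*Step 2: crossings in the pure model.* Let $R=\lfloor L/\log L\rfloor$. Let $\mathcal B$ be the event that $\omega$ or $\omega'$ crosses the annulus $B_L\setminus B_{3R}$ from its inner to its outer boundary.

With all boundary spins of the annulus equal to $1$, the probability of no $\omega$-crossing is $Z_{+-}/Z_{++}$. Here $Z_{+-}$ has the inner boundary spins reversed. Rotate the spins by $\pi\psi$, where $\psi$ interpolates logarithmically between $1$ and $0$. Jensen's inequality and the symmetry $\theta\to-\theta$ give

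$$Z_{+-}/Z_{++}\ge\exp\Big(-\tfrac12\beta\pi^2\sum|\nabla\psi|^2\Big)\ge1-C/\log\log L.$$

By Step 1, and by symmetry between $\omega$ and $\omega'$, the event $\mathcal B$ has probability at most $p_0=C/\log\log L$, conditionally on all bonds not touching the annulus.

Place $n\ge cN^2/L^2$ separated translates of the annulus on the torus, and let $\mathcal N$ count the crossed ones. Then

$$\log\langle e^{\mathcal N}\rangle_{\rm pure}\le(e-1)\,np_0. \tag{2.14}$$

*Step 3: crossings with disorder.* Let $\nu$ be the disorder-averaged law of spins and bonds. Let $W$ be $W_D$ for the entire torus, and put $Y=\langle W\rangle_{\rm pure}$.

Relative to independent Gaussian fields and pure spins, the true joint law has density $W/Y$. Compare it with the "planted" law of density $W$, familiar from the Nishimori line [14]. The planted spin marginal is the pure measure, because $[W]=1$.

Relative entropy decreases on taking marginals. Hence the entropy of $\nu$ relative to the pure measure is at most

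$$-[\log Y]=\frac{\beta^2N^2}{4}\int_0^{H^2}[|m_0|^2]_{H'}\,d(H'^2)\le CN^2H^2s^2\le CH^{2\delta}N^2/L^2.$$

The equality is Gaussian integration by parts, and the first inequality is (2.12).

The expectation of $\mathcal N$ under $\nu$ is at most this entropy plus the left side of (2.14). By translation invariance,

$$\nu(\mathcal B)\le CH^{2\delta}+Cp_0\to0.$$

Take $D=B_L$ for the rest of the proof. From (2.10),

$$[\langle1_{\mathcal B}\rangle_D]=[Y_{1_{\mathcal B}}]\le2\nu(\mathcal B)+[Y_1;\,Y_1>2]\to0.$$

So $\langle1_{\mathcal B}\rangle_D\to0$ in probability.

*Step 4: a lower bound on correlations.* Choose $r\le R$ with $ra(r)^2=A(R)$. Since $a$ is nonincreasing, $A(R)\ge(R/L)A$. Put

$$G_U(x,y)=\langle\sin\theta_x\sin\theta_y\rangle_{U,+}\ge0.$$

We claim that there is a box $U$ with $0\in U\subset B_r$ and

$$\sum_{y\in U}G_U(0,y)\ge c\,rA(R). \tag{2.15}$$

For $r<8$ take $U=\{0\}$. Otherwise we apply the Bogoliubov–Mermin inequality [15] in $U_0=B_{\lfloor r/2\rfloor}$, as follows.

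Let $f=\sum_{|x|\le r/4}\sin\theta_x$ and $V=\sum_x\psi_x\,\partial/\partial\theta_x$. Here $\psi=1$ for $|x|\le r/4$, $\psi=0$ outside $U_0$, and $\sum|\nabla\psi|^2\le C$. Integration by parts in the pure model gives

$$\langle Vf\rangle=\beta\langle f\,V\mathcal H\rangle,\qquad \langle(V\mathcal H)^2\rangle=T\langle V^2\mathcal H\rangle\le C.$$

The first correlation inequality gives $\langle Vf\rangle\ge cr^2a(r)$. Therefore $\langle f^2\rangle\ge cr^4a(r)^2$. For some $x$ we then have $\sum_yG_{U_0}(x,y)\ge cr^2a(r)^2$, and $U=U_0-x$ satisfies (2.15).

Now work under $\langle\cdot\rangle_D$, conditionally on the spins outside $D$. On $\mathcal B^c$, no cluster touching these fixed spins reaches $U$ or its boundary. Their signs therefore place no constraint on the bonds touching $U$, and Step 1 applies in $U$.

Summing over signs turns $\cos\theta_0\cos\theta_y$ into $X_0X_y1\{0\leftrightarrow y\text{ in }\omega\}$, which is increasing. Hence

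$$\langle\cos\theta_0\cos\theta_y\,1_{\mathcal B^c}\rangle_D\ge G_U(0,y)\,\langle1_{\mathcal B^c}\rangle_D.$$

On $\mathcal B$, condition instead on the annulus bonds and on all spins outside two boxes of radius $\lfloor|y|/3\rfloor$ around $0$ and $y$. As in Lemma 3,

$$|\langle\cos\theta_0\cos\theta_y\,1_{\mathcal B}\rangle_D|\le\frac{CA(R)}{1+|y|}\,\langle1_{\mathcal B}\rangle_D.$$

Sum both estimates over $y\in U$. With probability tending to one, Step 3 and (2.15) give $\sum_{y\in U}\langle\cos\theta_0\cos\theta_y\rangle_D\ge c\,rA(R)$. By the Cauchy–Schwarz inequality,

$$\sum_{y\in U}\langle\cos\theta_0\cos\theta_y\rangle_D^2\ge cA(R)^2\ge cA^2/\log^2L. \tag{2.16}$$

*Step 5: the magnetization.* Fix outside fields for which (2.16) holds, and expand $Y_{S_0}$ in the fields of $D$. The term of degree zero is a constant. The real part of the term of degree one is Gaussian, and by (2.16) its standard deviation is at least $cHA/\log L$.

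By (2.7) and (2.8), the remaining terms have $L^2$ norm at most

$$Cs\kappa\le CH^{1+\delta}A\log^2L.$$

The quantity $H^{1+\delta/4}A$ is much smaller than the standard deviation and much larger than the remainder. Thus $|Y_{S_0}|\ge H^{1+\delta/4}A$ with probability tending to one. Since also $Y_1\le2$, we obtain

$$s/|m_0|\le4H^{-5\delta/4}$$

with probability tending to one. The exceptional event contributes $o(\log(1/H))$ to $[\log(s/|m_0|)]$, because $s\le1$ and $\|\log|m_0|\,\|_2\le C\log(1/H)$. This proves Lemma 4. ∎

### E. Proof of the theorem

For complex $m,m'$, the average of $\log|(1-u)m+um'|$ over $u\in[\frac14,\frac34]$ is at least $\log|m|-C$. We may therefore fix $u$ in this interval with $[\log|\mu|]\ge[\log|m_0|]-C$. Lemma 4 and (2.12) then give

$$[\log(s_1/|\mu|)]\le2\delta\log(1/H)+C.$$

Let $K=LH^{-C_1\delta}$ and $\ell_K=\log(K/(L+1))$. Take $\chi=1$ on $B_{L+1}$, $\chi_y=\log(K/|y|)/\ell_K$ for $L+1<|y|\le K$, and $\chi=0$ beyond. For $\tau=b\ell_K$ with $b\le1$, we have $\Gamma(\tau\chi)\le Cb^2\ell_K$.

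Choose $b=b(T)$ so that $\Gamma(\tau\chi)\le\tau/4$, and set $C_1=12/b$. For small $\delta$, (2.7) gives $K<N/4$, so $\chi$ fits on the torus. Lemma 2 yields

$$\liminf_{\epsilon\to0}w_\epsilon\ge\tfrac12. \tag{2.17}$$

We now bound the right side of (2.5). If an event $\mathcal E$ satisfies $P(|\mu|\le t,\ \mathcal E)\le Mt^2$ for all small $t$, then

$$\limsup_{\epsilon\to0}\,[K_\epsilon(\mu);\mathcal E]\le M,$$

because $\int_0^\infty2t\,K_\epsilon(t)\,dt=1$. For each $y$, split the disorder into three events.

1. If $|h_P|>\Lambda H$, use (2.2) and $|\det\partial_y\mu|\le C$.
2. If $|h_P|\le\Lambda H$ and $\|\partial_y\mu\|>b_y$, use (2.4), (2.13) and the same bound on the determinant.
3. Otherwise use (2.3) and $|\det\partial_y\mu|\le b_y^2$.

The first two contributions are negligible, even after summing over $|y|\le K$. Comparing with (2.17), we find

$$\tfrac14\le C\Lambda^2f_V\sum_{|y|\le K}b_y^2\le CH^{-4\delta}A^2\big(\log L+K^2/L^2\big)f_V.$$

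Therefore

$$f_V\ge c\,H^{(4+2C_1)\delta}A^{-2}. \tag{2.18}$$

Finally, the hypothesis on $a(r)$ gives $A\le CL^{1-\eta}$, while $L\le H^{-2}/A$. Hence $A^{2-\eta}\le CH^{-2(1-\eta)}$, that is, $A^2\le CH^{-\gamma}$. Since $C_1$ depends only on $T$ and $\delta$ is arbitrary, (1.2) follows. ∎

## III. Discussion

The exponent has a simple heuristic reading. In the Kosterlitz–Thouless phase, thermal fluctuations reduce the typical local moment to $|m|\sim\xi_P^{-\eta/2}$. The fields on a single plaquette change its four moments by amounts of order $H$. If the distribution of $m$ extends smoothly down to zero, the plaquette carries a vortex with probability of order

$$(H/|m|)^2\sim\xi_P^{-2+2\eta}=H^\gamma.$$

The sum rule supplies the nontrivial ingredient, namely that the distribution does reach zero. We expect (1.2) to be sharp when $\eta$ is the true exponent of the pure model, but we have not proved a matching upper bound.

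There is no conflict with the logarithmic cost of a vortex. That cost applies to individual configurations. An average of vortex-free configurations can vanish at a point and wind around it, and such a zero costs no core energy. The heuristic picture is one of clusters of about $\xi_P^{2\eta}$ static vortices and antivortices, with a cluster density of order $\xi_P^{-2}$. Unpaired defects of the configurations may still be much rarer, as predicted in Ref. [3].

The theorem is asymptotic, and we have not estimated $H_0$. It does not call into question the measurements of Ref. [1]. It shows that their slope near $3$ belongs to an intermediate range of fields, and that $f_V/H^2$ must eventually increase as $H$ is reduced.

The proof says nothing about $T=0$, where (2.1) fails. Nor does it settle the existence of a defect-free phase in $d=3$ [1,16]. There $\Gamma(\tau\chi)$ grows with the size of the rotated region, and Lemma 2 is no longer effective.

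## IV. Vortex lattices

In a pinned two-dimensional lattice, the analogue of $m_x$ is the local Fourier amplitude of the time-averaged density at a reciprocal lattice vector. A slow imaging technique measures this amplitude and identifies dislocations by the winding of its phase.

Our result suggests that, at weak pinning, such images can show many more dislocations than are present unpaired in any instantaneous configuration. We have proved the lower bound only for the XY model. A lattice has a two-component displacement field, and the correlation inequalities used above do not apply to it directly.

## V. Conclusion

At every positive temperature, the density of static vortices in the two-dimensional random-field XY model is at least $H^{\gamma+o(1)}$, with an explicit $\gamma<2$. Their mean spacing is therefore asymptotically shorter than the Imry–Ma length, which reverses the conclusion drawn from simulations of this quantity. A matching upper bound, and the corresponding problem in three dimensions, remain open.
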